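\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\DeclareMathOperator\pr{Pr}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\GL{GL}
\newcommand\up[1]{^{(#1)}}
\newcommand\F{\mathbb{F}}
\newcommand\E{\mathbb{E}}
\newcommand\T{\mathsf{T}}

\title{Ramsey Numbers of Cliques and Books Next to the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1975, Spencer used the Lov\'asz local lemma to prove that $r(t,t)\geq(1-o(1))\frac{\sqrt2}{e}t2^{t/2}$. We show that the same lower bound holds for $r(s,t)$ whenever $s\leq t$ and $t-s=o(\sqrt t)$, even if the larger clique is replaced by a book with $t$ vertices and $o(\sqrt t)$ pages. In particular, we beat the local lemma bound for $r(k,k+a)$ by a factor of $2^{a/4}$ for every fixed $a\geq1$, so that bound is not asymptotically tight even for $r(k,k+1)$. Any further improvement in our constant would improve Spencer's bound on the diagonal. The main step is to show that the linear-algebraic obstruction to cliques in a recent construction of Brada\v c survives the recoloring of $N^{2-\varepsilon}$ edges, where $N$ is the number of vertices.
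\end{abstract}

\section{Introduction}

The \emph{Ramsey number} $r(H_1,H_2)$ of two graphs is the least $N$ for which every red/blue coloring of the edges of $K_N$ has a red $H_1$ or a blue $H_2$. We write $r(s,t)$ for $r(K_s,K_t)$. On the diagonal, the upper bound $r(t,t)\leq4^t$ of Erd\H os and Szekeres~\cite{ES} has now been improved by an exponential factor~\cite{CGMS}. This was done by finding large monochromatic copies of the \emph{book} $B_n\up k$, the graph formed from a clique of order $k$, its \emph{spine}, by adding $n$ \emph{pages}, each joined to the whole spine. The hope of such an improvement was a main motivation for earlier work on Ramsey numbers of books by Conlon~\cite{Conlon} and by Conlon, Fox, and Wigderson~\cite{CFW}.

The lower bound has been much harder to move. Erd\H os~\cite{Erdos47} showed with a random coloring that $r(t,t)\geq(1-o(1))\frac{1}{\sqrt2e}t2^{t/2}$, and Spencer~\cite{Spencer75} gained a factor of two with the local lemma, proving that
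\begin{equation}\label{eq:spencer}
	r(t,t)\geq(1-o(1))\frac{\sqrt2}{e}\,t\,2^{t/2}.
\end{equation}
Conlon, Fox, and Sudakov~\cite[Section 2.1]{CFS} ask whether (\ref{eq:spencer}) can be improved by any constant factor greater than one. Next to the diagonal, the local lemma~\cite{Spencer77}, with the probability of a red edge chosen optimally, gives
\begin{equation}\label{eq:lll}
	r(k,k+a)\geq(1-o(1))\frac{\sqrt2}{e}\,k\,2^{k/2+a/4}
\end{equation}
for each fixed $a$.

Two recent constructions do better than independent random edges once the clique sizes are far enough apart. Ma, Shen, and Xie~\cite{MSX} used random geometric graphs to gain an exponential factor for $r(k,Ck)$ with $C>1$ fixed (see also~\cite{HMS}). Brada\v c~\cite{Bradac} introduced a coloring in which red cliques are excluded by linear algebra, so that only blue cliques need to be counted. Linear algebra had been used to similar effect for three or more colors by Conlon and Ferber~\cite{CF}. Close to the diagonal, Brada\v c's construction gives
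\begin{equation}\label{eq:bradac}
	r(k,k+a)\geq(1-o(1))\frac{1}{\sqrt2e}\,k\,2^{k/2+a/2},
\end{equation}
which is better than (\ref{eq:lll}) when $a\geq5$. The randomness in his coloring lies in the vertices rather than the edges, so it does not benefit from the factor of two in Spencer's argument.

Our main result shows that the two gains can be combined.

\begin{thm}\label{thm:cliques}
	If $s\leq t$ and $t-s=o(\sqrt t)$, then
	\[
		r(s,t)\geq(1-o(1))\frac{\sqrt2}{e}\,t\,2^{t/2}.
	\]
\end{thm}

\noindent That is, Spencer's bound still holds when one of the two cliques is made smaller by $o(\sqrt t)$ vertices. For every fixed $a\geq1$, this improves (\ref{eq:lll}) by a factor of $2^{a/4}$ and (\ref{eq:bradac}) by a factor of $2$. In particular,
\[
	r(k,k+1)\geq(1-o(1))\frac{2}{e}\,k\,2^{k/2}.
\]
To our knowledge, this is the first improvement to the constant given by the local lemma for $r(k,k+1)$.

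Theorem~\ref{thm:cliques} stops one vertex short of answering the question of Conlon, Fox, and Sudakov: for $s=t$, it only recovers (\ref{eq:spencer}). On the other hand, since $r(s,t)\leq r(t,t)$, its constant cannot be increased anywhere in its range without answering that question. It also shows that if (\ref{eq:spencer}) is tight, then Ramsey numbers grow very unevenly.

\begin{cor}\label{cor:steps}
	If $r(t,t)=(1+o(1))\frac{\sqrt2}{e}t2^{t/2}$, then
	\[
		\frac{r(k,k+1)}{r(k,k)}\to\sqrt2\qquad\text{and}\qquad\frac{r(k+1,k+1)}{r(k,k+1)}\to1.
	\]
\end{cor}

\noindent Indeed, under this hypothesis, Theorem~\ref{thm:cliques} and monotonicity give the second limit, and the product of the two ratios tends to $\sqrt2$.

Since $B_1\up{t-1}=K_t$, Theorem~\ref{thm:cliques} is the case $n=1$ of the following result about books.

\begin{thm}\label{thm:books}
	Suppose that $s\leq t$, $n\geq1$, and both $t-s$ and $n$ are $o(\sqrt t)$. Then
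	\[
		r(K_s,B_n\up{t-n})\geq(1-o(1))\frac{\sqrt2}{e}\,t\,2^{t/2}.
	\]
\end{thm}

To prove this, we take Brada\v c's coloring on so many vertices that it may contain up to $N^{2-\varepsilon}$ blue books and then turn one edge of each of them red. Destroying copies of a graph one edge at a time is an old idea, going back to Erd\H os~\cite{Erdos61} (see also~\cite{Krivelevich}). The difficulty here is that the recolored edges do not obey the algebraic rule that excluded red cliques, and they are far from independent of the rest of the coloring. We show that a red $K_s$ would have to contain a matching of recolored edges and then use a random change of basis to show that each edge of this matching costs an exponentially small factor.

In Section~\ref{sec:tools}, we describe the starting coloring and prove three lemmas about it. In Section~\ref{sec:robust}, we show that its red graph remains free of large cliques after a sparse recoloring. Theorem~\ref{thm:books} is proved in Section~\ref{sec:proof}, and we end with some remarks on the diagonal.

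\subsection{Notation and terminology}
Logarithms are taken to base $2$, and $h(\eta)=-\eta\log\eta-(1-\eta)\log(1-\eta)$ is the binary entropy function. We write $x\cdot y$ for the standard bilinear form on $\F_2^m$. The \emph{density} of a set $M\subseteq\F_2^m\times\F_2^m$ is $|M|/4^m$. Our vertex set is $[N]=\{1,\dots,N\}$ with its usual order. Asymptotic notation refers to the limit $t\to\infty$, and an event holds \emph{with high probability} if its probability tends to $1$.

\section{Some linear-algebraic tools}\label{sec:tools}

The following construction is due to Brada\v c~\cite{Bradac}.

\begin{Def}
	A \emph{label} is a pair $(x,y)\in\F_2^m\times\F_2^m$ with $x\cdot y=1$. Given a label $(x_v,y_v)$ for each element $v$ of an ordered set, the associated \emph{linear coloring} colors the edge $uv$ with $u<v$ red if $x_u\cdot y_v=0$ and blue if $x_u\cdot y_v=1$.
\end{Def}

The point of the construction is that red cliques are small, whatever the labels are.

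\begin{lem}\label{lem:rank}
	If $K$ is a red clique in a linear coloring, then each of the families $(x_v)_{v\in K}$ and $(y_v)_{v\in K}$ is linearly independent. In particular, $|K|\leq m$.
\end{lem}

\begin{proof}
	The matrix $(x_u\cdot y_v)_{u,v\in K}$ is triangular with ones on its diagonal, so it is invertible. A linear dependence in either family would give a dependence among its rows or its columns.
\end{proof}

The next lemma says that, with random labels, no pattern on roughly $m$ vertices is much more likely than it is in a uniformly random coloring. For the all-blue pattern, an estimate of this kind is what gives (\ref{eq:bradac}). We need it for every pattern, so we include a proof.

\begin{lem}\label{lem:patterns}
	Suppose that $m\leq t\leq2^{m-1}$ and let
	\[
		L=2(t+1)\,2^{(t-m+\log t+1)^2/2}.
	\]
	If $\ell\leq t$ ordered vertices receive independent uniformly random labels, then their linear coloring equals any given coloring of $K_\ell$ with probability at most $L\,2^{-\binom\ell2}$.
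\end{lem}

\begin{proof}
	For $u<v$, let $c_{uv}\in\F_2$ be the prescribed value of $x_u\cdot y_v$, and let $c_{vv}=1$. To begin with, choose all $2\ell$ vectors $x_v,y_v$ independently and uniformly from $\F_2^m$. Then
	\[
		\pr(x_u\cdot y_v=c_{uv}\text{ for all }u\leq v)=2^{-\binom{\ell+1}2}\sum_A(-1)^{\sum_{u\leq v}A_{uv}c_{uv}}\;\E\,(-1)^{\sum_{u\leq v}A_{uv}\,x_u\cdot y_v},
	\]
	where $A$ runs over all upper triangular $\ell\times\ell$ matrices over $\F_2$. By averaging over the $y_v$ first, we see that the expectation is the probability that $\sum_uA_{uv}x_u=0$ for every $v$, which is $2^{-m\rk A}$.

	We now count the matrices $A$ of rank $r$. Call a column a \emph{pivot} if it is not in the span of the columns before it, and fix the positions $v_1<\dots<v_r$ of the pivots. There are at most $2^{v_i}$ choices for the $i$th pivot. Every other column is a linear combination of the pivots before it, and the $i$th pivot comes before exactly $\ell-v_i-(r-i)$ such columns. Since
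	\[
		\sum_{i=1}^r\big(v_i+(\ell-v_i-(r-i))\big)=r\ell-\binom r2,
	\]
	there are at most $\binom\ell r2^{r\ell-\binom r2}$ matrices of rank $r$. Therefore,
	\[
		\sum_A2^{-m\rk A}\leq\sum_{r=0}^\ell2^{r(t-m+\log t+1)-r^2/2}\leq\frac L2.
	\]
	To obtain uniformly random labels, we condition on the event that $x_v\cdot y_v=1$ for all $v$. This event has probability $2^{-\ell}(1-2^{-m})^\ell\geq2^{-\ell-1}$, and dividing by this probability gives the result.
\end{proof}

The group $\GL_m(\F_2)$ acts on $\F_2^m\times\F_2^m$ by $g(x,y)=(gx,(g^\T)^{-1}y)$. Applying the same $g$ to every label preserves all of the products $x_u\cdot y_v$, and hence preserves the linear coloring. Our last lemma says that a random $g$ sends linearly independent pairs to almost independent places.

\begin{lem}\label{lem:basis}
	Suppose that $x_1,\dots,x_j\in\F_2^m$ are linearly independent and that $y_1,\dots,y_j\in\F_2^m$ are linearly independent. If $M\subseteq\F_2^m\times\F_2^m$ has density at most $\rho$ and $g\in\GL_m(\F_2)$ is uniformly random, then
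	\[
		\pr\big(g(x_i,y_i)\in M\text{ for all }i\big)\leq4\cdot2^{j^2}\rho^j.
	\]
\end{lem}

\begin{proof}
	Fix pairs $(x_1',y_1'),\dots,(x_j',y_j')\in M$. We have $g(x_i,y_i)=(x_i',y_i')$ for all $i$ exactly when $gx_i=x_i'$ and $g^\T y_i'=y_i$ for all $i$. If there is any such $g$, then the $y_i'$ are linearly independent. The difference of two solutions vanishes on the span of the $x_i$ and takes values orthogonal to all of the $y_i'$. It may therefore be viewed as a linear map between two spaces of dimension $m-j$, so there are at most $2^{(m-j)^2}$ solutions. Since
	\[
		|\GL_m(\F_2)|=2^{m^2}\prod_{i=1}^m(1-2^{-i})\geq\frac{2^{m^2}}4,
	\]
	each choice of pairs has probability at most $4\cdot2^{j^2-2mj}$. There are at most $(\rho4^m)^j$ choices.
\end{proof}

\section{Red cliques after a sparse recoloring}\label{sec:robust}

Throughout this section, $s\leq t$ and $j$ are positive integers, $m=s-2j$ satisfies $t\leq2^{m-1}$, and $L$ is as in Lemma~\ref{lem:patterns}. Let $N$ be even and give the vertices of $[N]$ independent uniformly random labels. The words red and blue refer to the resulting linear coloring.

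We will place two restrictions on the edges that may be recolored. First, they must lie in a random bipartite graph $\Gamma$, which contains each pair $uv$ with $u\leq N/2<v$ with probability $p$, independently of all other pairs and of the labels. Second, their labels must lie in a set of low density. This set is allowed to depend on the other vertices in any way at all. Formally, we suppose that for each $U\subseteq[N]$ we are given a set $M(U)\subseteq\F_2^m\times\F_2^m$ which is determined by the labels of the vertices in $U$.

\begin{Def}\label{def:dangerous}
	A set $K\subseteq[N]$ of order $s$ is \emph{$\rho$-dangerous} if the following hold:
	\begin{enumerate}
		\item $M([N]\setminus K)$ has density at most $\rho$ and
		\item Every blue edge $uv$ in $K$, with $u<v$, lies in $\Gamma$ and satisfies $(x_u,y_v)\in M([N]\setminus K)$.
	\end{enumerate}
\end{Def}

\begin{lem}\label{lem:robust}
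	Each set $K\subseteq[N]$ of order $s$ is $\rho$-dangerous with probability at most
	\[
		4L\,2^{-\binom s2}\,e^{ps^2/2}\,\big(s^22^j\rho\big)^j.
	\]
\end{lem}

\begin{proof}
	We condition on the labels outside $K$, which fixes $M=M([N]\setminus K)$. We may assume that $M$ has density at most $\rho$. Let $K^-$ and $K^+$ be the parts of $K$ in the first and second halves of $[N]$. For a set $D$ of pairs between $K^-$ and $K^+$, let $E_D$ be the event that $D$ is exactly the set of blue edges in $K$. If $K$ is $\rho$-dangerous, then some $E_D$ holds.

	Fix $D$ for which $E_D$ has positive probability. When $E_D$ holds, deleting the vertices of a maximal matching of $D$ from $K$ leaves a red clique, which has order at most $m=s-2j$ by Lemma~\ref{lem:rank}. Hence, $D$ contains a matching $u_1v_1,\dots,u_jv_j$ with $u_i\in K^-$ and $v_i\in K^+$. We fix one such matching, depending only on $D$. When $E_D$ holds, both $K^-$ and $K^+$ are red cliques. By Lemma~\ref{lem:rank} again, $x_{u_1},\dots,x_{u_j}$ are then linearly independent, and so are $y_{v_1},\dots,y_{v_j}$.

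	Now apply an independent uniformly random $g\in\GL_m(\F_2)$ to all of the labels in $K$, leaving the other labels alone. This changes neither the joint distribution of the labels in $K$, nor the set $M$, nor whether $E_D$ holds. Thus, by Lemmas~\ref{lem:basis} and~\ref{lem:patterns},
	\begin{align*}
		\pr\big(E_D\text{ and }(x_{u_i},y_{v_i})\in M\text{ for all }i\big)&=\pr\big(E_D\text{ and }g(x_{u_i},y_{v_i})\in M\text{ for all }i\big)\\
		&\leq\pr(E_D)\cdot4\cdot2^{j^2}\rho^j\\
		&\leq4L\,2^{-\binom s2}\big(s^22^j\rho\big)^j.
	\end{align*}
	Independently of the labels, we have $D\subseteq\Gamma$ with probability $p^{|D|}$. The lemma follows by summing over $D$, since
	\[
		\sum_Dp^{|D|}\leq(1+p)^{\binom s2}\leq e^{ps^2/2}.\qedhere
	\]
\end{proof}

\section{Proof of Theorem \ref{thm:books}}\label{sec:proof}

Let $k=t-n$ and $a=t-s$. Fix $0<\delta<1$ and let $N$ be the largest even integer with
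\[
	N\leq\frac te\,2^{(t+1)/2-\delta}.
\]
We will show that, for all large $t$, there is a coloring of $K_N$ with no red $K_s$ and no blue $B_n\up k$. Since $\delta$ is arbitrary, this proves the theorem. As $t!\geq(t/e)^t$, our choice of $N$ gives
\begin{equation}\label{eq:count}
	\frac{N^t}{t!}\,2^{-\binom t2}\leq2^{(1-\delta)t}.
\end{equation}

Fix $0<\eta\leq\delta/8$ with $h(\eta)\leq\delta/2$ and set
\[
	b=\lceil\eta t\rceil,\qquad p=\frac{4t}{b^2},\qquad\rho=2^{-\delta t/2},\qquad j=\left\lceil\frac4\delta\left(a+2+\frac3{\eta^2}\right)\right\rceil,\qquad m=s-2j.
\]
We choose the labels and the graph $\Gamma$ as in Section~\ref{sec:robust}. Since $t-m=a+2j=o(\sqrt t)$, the parameter in Lemma~\ref{lem:patterns} satisfies $L=2^{o(t)}$.

A copy of $B_n\up k$ is specified by its vertex set, of order $t$, and its set of pages. There are at most $t^n$ ways to choose the pages and at most $2^{n^2}$ ways to color the pairs between them. Since $n=o(\sqrt t)$, Lemma~\ref{lem:patterns} implies that the expected number of blue copies of $B_n\up k$ on any given set of $t$ vertices is at most
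\begin{equation}\label{eq:book}
	t^n2^{n^2}L\,2^{-\binom t2}=2^{-\binom t2+o(t)}.
\end{equation}

We first decide which edge of each blue book to recolor. We want its endpoints to be near the two ends of the book, so that the book constrains almost nothing about them except $x_u$ and $y_v$.

\begin{Def}
	A \emph{handle} of a copy of $B_n\up k$ is an edge $uv$ of its spine such that $uv\in\Gamma$, $u$ is among the first $b$ vertices of the copy, and $v$ is among its last $b$ vertices.
\end{Def}

\begin{lem}\label{lem:handle}
	With high probability, every blue copy of $B_n\up k$ has a handle.
\end{lem}

\begin{proof}
	The number of $t$-sets with fewer than $b$ vertices in one of the two halves of $[N]$ is at most
	\[
		2\sum_{i<b}\frac{(N/2)^t}{i!\,(t-i)!}=\frac{N^t}{t!}\,2^{1-t}\sum_{i<b}\binom ti\leq\frac{N^t}{t!}\,2^{1-t+h(\eta)t}.
	\]
	By (\ref{eq:count}) and (\ref{eq:book}), the expected number of blue copies of $B_n\up k$ on such sets is at most $2^{-\delta t/2+o(t)}$.

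	In any other copy, the first $b$ vertices lie in the first half of $[N]$ and the last $b$ lie in the second half. At least $(b-n)^2\geq b^2/4$ edges of the spine go between these two sets, so the copy has no handle with probability at most $(1-p)^{b^2/4}\leq e^{-t}$. Since $\Gamma$ is independent of the labels, the expected number of such blue copies with no handle is at most $2^{t+o(t)}e^{-t}=o(1)$.
\end{proof}

Next, we define the sets $M(U)$. For $U\subseteq[N]$, let $M(U)$ consist of all $(x,y)\in\F_2^m\times\F_2^m$ for which there is a blue copy of $B_n\up{k-2}$ in $U$, with vertices $w_1<\dots<w_{t-2}$, such that
\begin{equation}\label{eq:M}
	x\cdot y_{w_i}=1\ \text{ for all }i>b\qquad\text{and}\qquad x_{w_i}\cdot y=1\ \text{ for all }i\leq t-2-b.
\end{equation}
This set is determined by the labels in $U$, and $M(U)\subseteq M(U')$ whenever $U\subseteq U'$. If $uv$ is a handle of a blue $B_n\up k$ with vertex set $Q$, then $u$ and $v$ are joined in blue to the rest of $Q$. Moreover, fewer than $b$ vertices of $Q$ come before $u$ and fewer than $b$ come after $v$. Therefore,
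\begin{equation}\label{eq:handle}
	(x_u,y_v)\in M(Q\setminus\{u,v\}).
\end{equation}

\begin{lem}\label{lem:sparse}
	With high probability, $M([N])$ has density at most $\rho$.
\end{lem}

\begin{proof}
	Add two auxiliary vertices $0$ and $N+1$ with independent uniformly random labels. Then $x_0$ and $y_{N+1}$ are independent uniformly random non-zero vectors. Both entries of every element of $M([N])$ are non-zero, so the expected density of $M([N])$ is at most the probability that $(x_0,y_{N+1})\in M([N])$.

	For this to happen, there must be vertices $w_1<\dots<w_{t-2}$ in $[N]$ and a choice of $n$ pages among them such that, on the $t$ vertices $0,w_1,\dots,w_{t-2},N+1$, all but $\binom n2+2b+1$ specified pairs are blue. The exceptions are the pairs of pages, the $2b$ pairs omitted from (\ref{eq:M}), and the pair $\{0,N+1\}$. By Lemma~\ref{lem:patterns}, the probability is thus at most
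	\[
		\binom N{t-2}\,t^n\,2^{n^2+2b+1}L\,2^{-\binom t2}\leq\frac{t^2}{N^2}\cdot\frac{N^t}{t!}\,2^{-\binom t2}\cdot2^{2\eta t+o(t)}\leq2^{-3\delta t/4+o(t)},
	\]
	where we used (\ref{eq:count}), the estimate $t^2/N^2=O(2^{-t})$, and the bound $\eta\leq\delta/8$. The lemma now follows from Markov's inequality.
\end{proof}

\begin{lem}\label{lem:safe}
	With high probability, no set is $\rho$-dangerous.
\end{lem}

\begin{proof}
	Since $\binom Ns\leq\binom Nt$ and $\binom t2-\binom s2\leq at$, inequality (\ref{eq:count}) gives $\binom Ns2^{-\binom s2}\leq2^{(a+1)t}$. We also have $e^{ps^2/2}\leq e^{2t/\eta^2}\leq2^{3t/\eta^2}$. Finally, since $j=o(t)$, we have $s^22^j\rho\leq2^{-\delta t/4}$ for large $t$. By Lemma~\ref{lem:robust} and the choice of $j$, the expected number of $\rho$-dangerous sets is therefore at most
	\[
		4L\cdot2^{(a+1+3/\eta^2)t-\delta tj/4}\leq4L\cdot2^{-t}=o(1).\qedhere
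	\]
\end{proof}

It remains to carry out the recoloring.

\begin{proof}[Proof of Theorem \ref{thm:books}]
	For large $t$, we may fix labels and a graph $\Gamma$ for which the conclusions of Lemmas~\ref{lem:handle}, \ref{lem:sparse}, and~\ref{lem:safe} all hold. For each blue copy of $B_n\up k$ in the linear coloring, choose one of its handles and recolor it red. No edge becomes blue, so the new coloring has no blue $B_n\up k$.

	Suppose that $K$ is a red clique of order $s$ in the new coloring. Every edge of $K$ that was originally blue has been recolored and so lies in $\Gamma$. Let $uv$ be such an edge, with $u<v$, and let $Q$ be the vertex set of a blue book for which $uv$ was the chosen handle. We claim that $Q\cap K=\{u,v\}$. Indeed, suppose that $w$ is a third vertex of $Q\cap K$. Since $u$ and $v$ are in the spine, all three edges of the triangle $uvw$ were originally blue. They all lie in $K$, so they all belong to $\Gamma$, which is impossible because $\Gamma$ is bipartite.

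	By (\ref{eq:handle}), it follows that $(x_u,y_v)\in M([N]\setminus K)$ for every originally blue edge $uv$ of $K$. Moreover, $M([N]\setminus K)$ is contained in $M([N])$ and so has density at most $\rho$. Thus, $K$ is $\rho$-dangerous, contradicting Lemma~\ref{lem:safe}. Hence, the new coloring has no red $K_s$ and $r(K_s,B_n\up k)>N$, as required.
\end{proof}

\section{Conclusion}

The main problem left open is to improve (\ref{eq:spencer}) itself. By Theorem~\ref{thm:cliques}, it would be enough to show that there are $c>0$ and $a=o(\sqrt t)$ with
\[
	r(t,t)\geq(1+c)\,r(t-a,t)
\]
for all large $t$. In other words, it would suffice to enlarge a coloring by a constant factor without creating a blue $K_t$, while allowing its largest red clique to grow by $o(\sqrt t)$.

Our argument does not achieve this. The constant $\sqrt2/e$ marks the point at which the number of blue cliques reaches the number of edges, up to a factor of $2^{o(t)}$, and our proof of Lemma~\ref{lem:sparse} gives nothing beyond that point. One could lower the number of blue cliques by an exponential factor by turning each blue edge red with probability of order $1/t$. However, the saving in Lemma~\ref{lem:robust} comes entirely from the factor $\rho^j$, and edges recolored without regard to their labels give no such saving. Finding a denser set of edges that can safely be turned red seems a natural next step.

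\end{document}
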